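\documentclass[onecolumn,11pt,draftcls]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}
\newcommand{\step}[1]{\vspace{0.03in}\noindent\underline{\emph{Step #1.}}}

\begin{document}

\title{Distributed inference over random directed networks: The exact rate function at every node}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large deviations rate function of consensus+innovations inference at every node of a randomly switching network. Earlier work bounds this function, and identifies it for constant weights and for special symmetric networks. We prove the large deviations principle for every i.i.d.\ sequence of stochastic weight matrices, and more generally for Markov-modulated ones, with no condition of symmetry, connectivity or positivity. The observations may differ across agents and may be correlated with each other and with the weights. The rate function is a minimum of convex conjugates, one for each chain of weight vectors that can be reached in succession from the node. When the matrices share a positive Perron vector and have positive diagonals, or when the network is acyclic, the formula becomes explicit. For doubly stochastic networks it gives a necessary and sufficient condition for a node to match the fusion center. The rate function can be nonconvex, and it depends on the values of the weights as well as on the random graph. Finally, we show where the result ends. The principle can fail for exponentially $\psi$-mixing weights, it can fail when only some exponential moments are finite, and no algorithm approximates the rate function for all i.i.d.\ networks.
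\end{abstract}

\section{Introduction}
\label{sec-Intro}

Sensor networks, robot teams and social groups often have to estimate a quantity, or test a hypothesis, without a fusion center. Consensus+innovations algorithms do this by local means. Each agent folds its newest observation into a running estimate, and then averages that estimate with those of the neighbors it can currently hear. Because links fail, the averaging weights are random, and a link that works in one direction need not work in the other.

The accuracy of such an algorithm is measured by the exponential rate at which the probability of a given error decays. Consider $N$ identical agents, and let $I$ be the rate function of an agent working alone. Bajovi\'c, Moura, Xavier and Sinopoli~\cite{BMXS} proved that, for any weight process independent of the observations, the decay rates at every node lie between those given by $I$ and by $NI$. This leaves a factor of $N$ undetermined, and it does not say that a rate function exists. In this paper we prove that it exists and we find it.

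\mypar{Contributions} Our main result, Theorem~\ref{thm-main}, is the large deviations principle (LDP) with an identified rate function, at each node and jointly at all nodes. It holds for every i.i.d.\ law of the weight matrices, and for a class of time-correlated laws that contains all stationary finite Markov chains. It covers both random models simulated in~\cite{BMXS}. Theorem~\ref{thm-explicit} evaluates the formula for networks with a common Perron vector and for acyclic networks, and Corollary~\ref{cor-fusion} finds exactly the deviations at which a node is as accurate as the fusion center. One might hope for more: an LDP under all the time correlations allowed in~\cite{BMXS}, weaker moment conditions, or a formula that can always be evaluated. Propositions~\ref{prop-mixing}--\ref{prop-uncomputable} disprove each of these.

\mypar{Related work} Error exponents of consensus-based detection over random symmetric networks were studied in~\cite{GaussianDD,NonGaussianDD}. For a constant weight matrix, the exact rate function is found in~\cite{BMXS}; see~\cite{Lalitha} for the counterpart in social learning. The strongest result that we know for random networks is due to Bajovi\'c~\cite{Bajovic22}. It assumes identical agents and i.i.d.\ symmetric matrices with positive diagonals and a connected mean graph. It bounds the rate function from below by the convex envelope of $\min\{I+\mathcal J,NI\}$, where $\mathcal J$ is the rate of consensus. It bounds it from above by the convex envelopes of $\min\{|C|I+|\log p_{\mathcal H}|,NI\}$, where $\mathcal H$ is a collection of graphs of probability $p_{\mathcal H}$ and $C$ is the component of the node in their union. The bounds meet in special cases, such as pendant nodes and certain regular networks. Theorem~\ref{thm-explicit} gives the exact answer throughout that setting, and Example~\ref{ex-weights} shows that both bounds can be strict.

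Our proof views the accumulated weights as a reducible process. Nonconvex rate functions for reducible Markov chains appear in Dinwoodie~\cite{Dinwoodie}. General weak LDPs were proved by Jiang and Wu~\cite{JiangWu} and Daures~\cite{Daures25} for countable chains, and by Daures~\cite{Daures26} for chains with transition densities. From these works we take the role of totally ordered families of communicating classes, and the idea of joining pieces of trajectories class by class. Their theorems do not apply here. Our process has singular transitions on a simplex, it may have uncountably many classes, and a class may be reachable only in the limit. We rely instead on the fact that stochastic matrices do not expand distances. Decoupling inequalities like the one we assume are a standard tool in large deviations; see~\cite{CJPS}.

\mypar{Notation} For a matrix $A$ of any shape, $\|A\|=\max_i\sum_j|A_{ij}|$. This norm is submultiplicative and equals one on stochastic matrices. We write $\langle\lambda,x\rangle=\mathrm{tr}(\lambda^\top x)$, $\|\cdot\|_*$ for the dual norm, and $\|\cdot\|_2$ for the Euclidean norm. The conjugate of $f$ is $f^*(x)=\sup_\lambda\{\langle\lambda,x\rangle-f(\lambda)\}$, and $0\cdot\infty=0$. The $i$-th canonical row vector is $e_i$, the identity matrix is $\Id$, and $J$ is the $N\times N$ matrix with all entries $1/N$. We write $\Ex[Y;F]$ for $\Ex[Y1_F]$.

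\mypar{Paper organization} Section~\ref{sec-Setup} describes the model and Section~\ref{sec-Pre} introduces the objects that enter the rate function. Section~\ref{sec-Main} states and proves the main theorem. Section~\ref{sec-Explicit} gives explicit formulas and examples, Section~\ref{sec-Limits} gives the negative results, and Section~\ref{sec-Concl} concludes. The preliminary lemmas are proved in the appendices.

\section{Problem setup}
\label{sec-Setup}

\mypar{Consensus+innovations based distributed inference} At time $t$, agent $j\in\{1,\dots,N\}$ observes $Z_{j,t}\in\R^d$ and holds a state $X_{j,t}\in\R^d$. We stack these as the rows of $N\times d$ matrices $Z_t$ and $X_t$. Communication at time $t$ is described by a random $N\times N$ stochastic matrix $W_t$, and a link is \emph{active} when its entry in $W_t$ is positive. Starting from $X_0=0$, the states evolve by
\begin{equation}
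\label{eq-alg}
X_t=W_t\Big(\frac{t-1}{t}X_{t-1}+\frac1tZ_t\Big),
\qquad\text{so that}\qquad
X_t=\frac1t\sum_{s=1}^tW_t\cdots W_sZ_s .
\end{equation}

\begin{assumption}[Network and observation model]
\label{ass-model}
The pairs $(W_t,Z_t)$ are part of a stationary sequence $(\xi_t,W_t,Z_t)_{t\in\mathbb Z}$. The label $\xi_t$ takes values in a finite set $E$, each with positive probability. There is a constant $\kappa\ge1$ such that, with $\Prob_a=\Prob(\,\cdot\mid\xi_0=a)$,
\begin{equation}
\label{eq-decoupling}
\kappa^{-1}\Prob_a(F)\Prob_a(G)\le\Prob_a(F\cap G)\le\kappa\,\Prob_a(F)\Prob_a(G)
\end{equation}
for every $a\in E$, every event $F$ determined by the times $t\le0$, and every event $G$ determined by the times $t\ge1$.
\end{assumption}

Three cases are of particular interest.
\begin{enumerate}
\item The pairs $(W_t,Z_t)$ are i.i.d.\ with an arbitrary joint law. Here $|E|=1$ and $\kappa=1$.
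\item The labels form any stationary finite Markov chain and, given the labels, the pairs are independent with laws depending on $\xi_t$. Here $\kappa=1$.
\item The pairs are functions of a stationary Markov chain, on any state space, whose transition density with respect to the stationary law lies in $[\kappa^{-1},\kappa]$. Here $|E|=1$.
\end{enumerate}

\begin{assumption}
\label{ass-moments}
$\Ex\, e^{r\|Z_1\|}<\infty$ for all $r>0$.
\end{assumption}

This is the moment condition of~\cite{BMXS}. It says that each log-moment generating function $\Lambda_j(\lambda)=\log\Ex\, e^{\langle\lambda,Z_{j,1}\rangle}$ is finite everywhere.

\mypar{Rates of large deviations} Fix an $h\times N$ stochastic matrix $q$ and put $D=hd$. We study $qX_t\in\R^{D}$. The choice $q=e_i$ gives the state of node $i$, and $q=\Id$ gives the states of all nodes. The sequence $qX_t$ satisfies the LDP with rate function $I_q$ if $I_q$ is lower semicontinuous and, for every Borel set $G$,
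\[
-\inf_{G^{\mathrm o}}I_q\le\liminf_{t\to\infty}\frac1t\log\Prob(qX_t\in G)
\le\limsup_{t\to\infty}\frac1t\log\Prob(qX_t\in G)\le-\inf_{\overline G}I_q .
\]
The rate function is \emph{good} if its sublevel sets are compact. We write $I_i$ for $I_{e_i}$.

\section{Preliminaries}
\label{sec-Pre}

\subsection{Large deviations preliminaries}

Define the local rates
\begin{align*}
\underline I(x)&=-\lim_{r\downarrow0}\limsup_{t\to\infty}\frac1t\log\Prob(\|qX_t-x\|<r),\\
\overline I(x)&=-\lim_{r\downarrow0}\liminf_{t\to\infty}\frac1t\log\Prob(\|qX_t-x\|<r).
\end{align*}
Both are lower semicontinuous, and $\underline I\le\overline I$. If the LDP holds, both equal its rate function. Conversely, if $\underline I=\overline I$ and the sequence is exponentially tight, then the LDP holds and this common function is its good rate function~\cite[Theorems 4.1.11, 4.1.18 and Lemma 1.2.18]{DZ}.

\subsection{The backward process and its classes}

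We read~\eqref{eq-alg} from the present into the past. Put $A_k=W_{1-k}$, $B_k=Z_{1-k}$ and $\eta_k=\xi_{-k}$. We call $(\eta_k,A_k,B_k)$, $k\ge1$, the \emph{inputs}, and let $\mathcal F_k$ be generated by $\eta_0$ and the first $k$ inputs. Inequality~\eqref{eq-decoupling} extends from rectangles to the product sigma algebra. By stationarity, it therefore gives the following \emph{restart property}:
\begin{equation}
\label{eq-restart}
\begin{gathered}
\text{given $\mathcal F_k$, the law of the inputs after step $k$ lies between}\\
\text{$\kappa^{-1}$ and $\kappa$ times the law of the inputs under $\Prob_{\eta_k}$.}
\end{gathered}
\end{equation}
The same holds at bounded stopping times, by summing over their values.

Let $K$ be the set of pairs $u=(p,a)$, where $p$ is an $h\times N$ stochastic matrix and $a\in E$. It is compact for the metric $\dist((p,a),(p',a'))=\|p-p'\|+1_{\{a\ne a'\}}$. The process started at $u=(p,a)$ is defined under $\Prob_u:=\Prob_a$ by
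\[
p_k=pA_1\cdots A_k,\qquad u_k=(p_k,\eta_k),\qquad
S_n=\sum_{k=1}^np_kB_k,\qquad T_n=\sum_{k=1}^n\|B_k\| .
\]
Under $\Prob$ we start it at $(q,\eta_0)$. Then $qX_t$ has the law of $S_t/t$. For $q=e_i$, the vector $p_k$ lists the weights that node $i$ gives to the $k$-th most recent observations.

We will use two estimates repeatedly. First, \eqref{eq-restart} gives
\begin{equation}
\label{eq-moment}
\|S_n\|\le T_n,\qquad \Ex_u e^{rT_n}\le\mu(r)^n,\qquad\text{where }
\mu(r):=\kappa\max_a\Ex_ae^{r\|B_1\|}<\infty .
\end{equation}
In particular $S_t/t$ is exponentially tight. Second, if $\dist(u,u')<1$, then $u$ and $u'$ have the same label, and the two processes can be driven by the same inputs. They then satisfy
\begin{equation}
\label{eq-coupling}
\dist(u_k,u_k')\le\dist(u,u'),\qquad \|S_n-S_n'\|\le\dist(u,u')\,T_n .
\end{equation}

\mypar{Reachability} Write $u\preceq v$ if for every $\epsilon>0$ there is $k\ge0$ with $\Prob_u(\dist(u_k,v)<\epsilon)>0$.

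\begin{lemma}
\label{lem-order}
\begin{enumerate}
\item The relation $\preceq$ is reflexive and transitive, and its graph is closed.
\item Under every $\Prob_u$, almost surely $u_k\preceq u_l$ for all $k\le l$.
\item For every $\epsilon\in(0,1)$ there are an integer $L$ and $c_0>0$ such that, whenever $u\preceq v$, some $k\le L$ satisfies $\Prob_u(\dist(u_k,v)<\epsilon,\ T_k\le L)\ge c_0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app-order}. The \emph{class} of $u$ is the compact set $[u]=\{v:u\preceq v\preceq u\}$, and classes inherit the order. The \emph{reachable set} is the compact set
\[
R_q=\{v\in K:\ (q,a)\preceq v\text{ for some }a\in E\}.
\]
A \emph{chain} is a nonempty subset of $R_q$ in which any two points are comparable.

\mypar{Restricted log-moment generating functions} For a nonempty compact set $U\subseteq K$ and $\lambda\in\R^D$, let
\[
\mathcal M_n(U,\lambda)=\sup_{u\in U}\Ex_u\big[e^{\langle\lambda,S_n\rangle};\,u_1,\dots,u_n\in U\big],
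\qquad
\rho_U(\lambda)=\lim_{n\to\infty}\frac1n\log\mathcal M_n(U,\lambda).
\]

\begin{lemma}
\label{lem-rho}
\begin{enumerate}
\item The limit exists. The function $\rho_U$ is either finite and convex, or identically $-\infty$. It satisfies $\rho_U(0)\le0$ and $\rho_U(\lambda)\le\log\mu(\|\lambda\|_*)$.
\item If compact sets $U^j$ decrease to $U$, then $\rho_{U^j}(\lambda)$ decreases to $\rho_U(\lambda)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app-rho}. The last lemma reduces a minimum over chains to a minimum over $D+1$ points. It is proved in Appendix~\ref{app-finite}.

\begin{lemma}
\label{lem-finite}
Let $g_u$, $u\in R_q$, be functions with the properties listed for $\rho_U$ in part~1 of Lemma~\ref{lem-rho}. Suppose that $u\mapsto g_u(\lambda)$ is upper semicontinuous for each $\lambda$. Then
\[
\min_{\Gamma}\Big(\sup_{u\in\Gamma}g_u\Big)^*(x)=\min\sum_{l=1}^{D+1}\tau_l\,g_{u^l}^*(x_l).
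\]
The first minimum is over chains. The second is over probability vectors $\tau$, points $u^1\preceq\dots\preceq u^{D+1}$ of $R_q$, and vectors $x_l$ with $\sum_l\tau_lx_l=x$. Both minima are attained.
\end{lemma}

\section{Rate functions for general, random weight matrices}
\label{sec-Main}

For $\Gamma\subseteq K$, put $\Lambda_\Gamma=\sup_{u\in\Gamma}\rho_{[u]}$.

\begin{theorem}
\label{thm-main}
Under Assumptions~\ref{ass-model} and~\ref{ass-moments}, the sequence $qX_t$ satisfies the LDP with the good rate function
\begin{equation}
\label{eq-main}
I_q(x)=\min_{\Gamma\text{ a chain in }R_q}\Lambda_\Gamma^*(x).
\end{equation}
Equivalently,
\begin{equation}
\label{eq-main-finite}
I_q(x)=\min\sum_{l=1}^{D+1}\tau_l\,\rho_{[u^l]}^*(x_l),
\end{equation}
where the minimum is over probability vectors $\tau$, points $u^1\preceq\dots\preceq u^{D+1}$ of $R_q$, and vectors $x_l$ with $\sum_l\tau_lx_l=x$.
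\end{theorem}

Formula~\eqref{eq-main-finite} describes the most likely way in which an error occurs. Looking back from the present, the weights pass through at most $D+1$ classes that matter. They spend a fraction $\tau_l$ of the time in the $l$-th class, where the weighted observations average to $x_l$. Moving forward in the order is free on the exponential scale, and moving back is impossible. The node enters only through its reachable set.

When $W_t\equiv A$ and the powers of $A$ converge to the matrix with all rows equal to $\pi$, the only class with finite $\rho$ is $\{\pi\}$. For independent observations, \eqref{eq-main} is then the conjugate of $\sum_j\Lambda_j(\pi_j\lambda)$, as found in~\cite{BMXS}.

\begin{remark}
In case 2) of Section~\ref{sec-Setup}, if the chain of labels is irreducible and aperiodic, the theorem holds for every initial distribution, with the same rate function. Indeed, after a fixed number $g$ of steps, the law of the remaining sequence has a density bounded above and below with respect to the stationary law. The first $g$ observations change $X_t$ by at most $t^{-1}\sum_{s\le g}\|Z_s\|$, which is exponentially negligible by Assumption~\ref{ass-moments}.
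\end{remark}

For the proof, define $I_q$ as the infimum in~\eqref{eq-main}. By exponential tightness, it suffices to show that $\underline I\ge I_q$ and $\overline I\le I_q$. We do this in the next two subsections.

\subsection{Proof of the upper bound}

We show that $\underline I\ge I_q$ in three steps.

\step{1} We surround each class by a neighborhood that a trajectory cannot re-enter. For $u\in K$ and $\epsilon>0$, let
\[
U_\epsilon(u)=\{w:\ v\preceq w\preceq v'\text{ for some $v,v'$ with }\dist(v,u)\le\epsilon,\ \dist(v',u)\le\epsilon\}.
\]
This set contains the ball of radius $\epsilon$ around $u$. Since $K$ is compact and $\preceq$ is closed, $U_\epsilon(u)$ is compact and decreases to $[u]$ as $\epsilon\downarrow0$. By Lemma~\ref{lem-rho},
\begin{equation}
\label{eq-shrink}
\rho_{U_\epsilon(u)}(\lambda)\downarrow\rho_{[u]}(\lambda).
\end{equation}
By transitivity, if $w_1\preceq w\preceq w_2$ and $w_1,w_2\in U_\epsilon(u)$, then $w\in U_\epsilon(u)$. By part~2 of Lemma~\ref{lem-order}, the times $k$ at which $u_k\in U_\epsilon(u)$ therefore form an interval, almost surely.

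If $\dist(u',u)\le\epsilon$, then $[u']\subseteq U_\epsilon(u)$. So~\eqref{eq-shrink} also shows that $u\mapsto\rho_{[u]}(\lambda)$ is upper semicontinuous. Lemma~\ref{lem-finite} now shows that the right-hand sides of~\eqref{eq-main} and~\eqref{eq-main-finite} are equal and attained.

\step{2} We bound the contribution of the trajectories that stay near a given compact set.

\begin{lemma}
\label{lem-near}
Let $\Gamma\subseteq K$ be compact and let $\Lambda_\Gamma(\lambda)<\beta$. Then there is an open set $O\supseteq\Gamma$ such that
\[
\limsup_{t\to\infty}\frac1t\log\Ex\big[e^{\langle\lambda,S_t\rangle};\,u_0,\dots,u_t\in O\big]\le\beta .
\]
\end{lemma}

\begin{proof}
For each $u\in\Gamma$, use~\eqref{eq-shrink} to choose $\epsilon(u)$ with $\rho_{U_{\epsilon(u)}(u)}(\lambda)<\beta$. Finitely many of the open balls with centers $u$ and radii $\epsilon(u)$ cover $\Gamma$. Let $O$ be their union and let $U^1,\dots,U^m$ be the corresponding sets $U_{\epsilon(u)}(u)$. There is a constant $C$ with $\kappa\mathcal M_n(U^j,\lambda)\le Ce^{n\beta}$ for all $j$ and all $n\ge0$.

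Suppose that $u_0,\dots,u_t\in O$. Choose a set $U^j$ containing $u_0$, and follow the trajectory up to its last time in $U^j$ within $\{0,\dots,t\}$. By Step~1 it stays in $U^j$ until then. Repeat from the next time. No set is chosen twice, so $\{0,\dots,t\}$ is split into at most $m$ intervals, on each of which the trajectory stays in one of the sets.

The number of possible splittings, together with their assigned sets, is polynomial in $t$. Fix one, and apply~\eqref{eq-restart} successively. An interval $\{s,\dots,s+n\}$ contributes a factor at most $Ce^{n\beta}$ to the expectation. Each of the fewer than $m$ steps between intervals contributes at most $\mu(\|\lambda\|_*)$. The product is at most a constant times $e^{t\beta}$, and the lemma follows by summing.
\end{proof}

\step{3} We cover all trajectories by finitely many such sets $O$. Let $\mathcal C$ be the set of compact chains, with the Hausdorff metric. The nonempty compact subsets of $R_q$ form a compact space, and $\mathcal C$ is closed in it. To see the latter, approximate two points of a limit of chains by points of those chains. Along a subsequence the approximating points are in the same order, and $\preceq$ is closed. Hence $\mathcal C$ is compact.

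Fix $x$ and a real number $\alpha<I_q(x)$. For each $\Gamma\in\mathcal C$ we have $\Lambda_\Gamma^*(x)>\alpha$, so there is $\lambda_\Gamma$ with
\[
\Lambda_\Gamma(\lambda_\Gamma)<\beta_\Gamma:=\langle\lambda_\Gamma,x\rangle-\alpha .
\]
Let $O_\Gamma$ be the open set given by Lemma~\ref{lem-near}. The sets $\{\Gamma'\in\mathcal C:\Gamma'\subseteq O_\Gamma\}$ form an open cover of $\mathcal C$. Take a finite subcover, indexed by $\Gamma_1,\dots,\Gamma_m$. By Lemma~\ref{lem-order}, the set $\{u_0,\dots,u_t\}$ almost surely belongs to $\mathcal C$, so it lies in some $O_{\Gamma_j}$. The exponential Markov inequality gives
\[
\Prob(\|S_t/t-x\|<r)\le\sum_{j=1}^m
e^{-t\langle\lambda_{\Gamma_j},x\rangle+tr\|\lambda_{\Gamma_j}\|_*}\,
\Ex\big[e^{\langle\lambda_{\Gamma_j},S_t\rangle};\,u_0,\dots,u_t\in O_{\Gamma_j}\big].
\]
The exponential growth rate of the right-hand side is at most $-\alpha+r\max_j\|\lambda_{\Gamma_j}\|_*$. Letting $r\downarrow0$ and then $\alpha\uparrow I_q(x)$ proves $\underline I(x)\ge I_q(x)$.

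\subsection{Proof of the lower bound}

We show that $\overline I\le\Lambda_\Gamma^*$ for every chain $\Gamma$. A piece of trajectory can be joined to the next one only approximately, and the errors add up. We therefore use a number of pieces that does not grow with $t$. Call $y$ \emph{regular} for a class $C$ if $\rho_C$ is finite and $y=\nabla\rho_C(\lambda)$ at some point $\lambda$ of differentiability. In that case $\rho_C^*(y)=\langle\lambda,y\rangle-\rho_C(\lambda)$.

\step{1} We produce one long piece inside one class, by the change of measure used in the G\"artner--Ellis theorem.

\begin{lemma}
\label{lem-piece}
Let $y=\nabla\rho_C(\lambda)$ be regular for $C$ and let $\delta>0$. There are $M<\infty$ and points $v^{(n)}\in C$ such that the events
$G_n=\{u_n\in C,\ \|S_n-ny\|\le n\delta,\ T_n\le nM\}$ satisfy
\[
\liminf_{n\to\infty}\frac1n\log\Prob_{v^{(n)}}(G_n)\ge-\rho_C^*(y)-\delta\|\lambda\|_* .
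\]
\end{lemma}

\begin{proof}
Choose $v^{(n)}\in C$ so that the measure
\[
\nu_n(F)=\Ex_{v^{(n)}}\big[e^{\langle\lambda,S_n\rangle};\,F,\ u_1,\dots,u_n\in C\big]
\]
has total mass at least $\mathcal M_n(C,\lambda)/2=e^{n\rho_C(\lambda)+o(n)}$. If $\|S_n-ny\|>n\delta$, then $\langle b,S_n-ny\rangle>n\delta/d$ for one of the $2D$ signed coordinate vectors $b$. For $s>0$,
\[
\nu_n\big(\langle b,S_n-ny\rangle>n\delta/d\big)\le e^{-ns(\langle b,y\rangle+\delta/d)}\,\mathcal M_n(C,\lambda+sb).
\]
By differentiability, the growth rate of this bound is $\rho_C(\lambda)-s\delta/d+o(s)$. This is less than $\rho_C(\lambda)$ for small $s$. By~\eqref{eq-moment}, $\nu_n(T_n>nM)\le e^{-nM}\mu(\|\lambda\|_*+1)^n$, and for large $M$ this too has growth rate less than $\rho_C(\lambda)$. Thus $\nu_n(G_n)\ge e^{n\rho_C(\lambda)+o(n)}$. On $G_n$ we have $\langle\lambda,S_n\rangle\le n\langle\lambda,y\rangle+n\delta\|\lambda\|_*$, which gives the claim.
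\end{proof}

\step{2} We join finitely many pieces. Let $C_1\preceq\dots\preceq C_m$ be classes in $R_q$, with repetitions allowed. Let $y_l=\nabla\rho_{C_l}(\lambda_l)$ be regular for $C_l$, and let $\tau_l>0$ sum to one. We claim that
\begin{equation}
\label{eq-glue}
\overline I(x)\le\sum_{l=1}^m\tau_l\,\rho_{C_l}^*(y_l),\qquad\text{where } x=\sum_{l=1}^m\tau_ly_l .
\end{equation}

Fix $\delta>0$, and take one $M$ that works in Lemma~\ref{lem-piece} for all $l$. Choose $\epsilon>0$ with $m\epsilon<1$ and $m\epsilon M\le\delta$. Take $L$ and $c_0$ from Lemma~\ref{lem-order}. For large $t$ put $n_l=\lfloor\tau_l(t-mL)\rfloor$. Let $v^l\in C_l$ and $G^l$ be the starting point and the event that Lemma~\ref{lem-piece} gives for $C_l$, $y_l$ and length $n_l$.

Choose $a\in E$ with $w^0:=(q,a)\preceq v^1$, and require $\eta_0=a$. We now impose further requirements in $m$ rounds. At the start of round $l$, the process is within $(l-1)\epsilon$ of a point $w^{l-1}$ that is determined by the past and satisfies $w^{l-1}\preceq v^l$. The round has two parts.
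\begin{enumerate}
\item[(a)] Let $k\le L$ be the least integer that part~3 of Lemma~\ref{lem-order} provides for the pair $(w^{l-1},v^l)$. Run a copy of the process from $w^{l-1}$ on the next $k$ inputs. Require that the copy end within $\epsilon$ of $v^l$, and that the norms $\|B\|$ of these $k$ inputs sum to at most $L$. By~\eqref{eq-restart}, this has conditional probability at least $c_0/\kappa$. By~\eqref{eq-coupling}, the process is then within $l\epsilon$ of $v^l$.
\item[(b)] Run a copy from $v^l$ on the next $n_l$ inputs, and require that the copy realize $G^l$. This has conditional probability at least $\Prob_{v^l}(G^l)/\kappa$. Let $w^l\in C_l$ be the endpoint of the copy. The process is within $l\epsilon$ of $w^l$, and $w^l\preceq v^{l+1}$ if $l<m$. By~\eqref{eq-coupling}, the increment of $S$ over these steps differs from $n_ly_l$ by at most $n_l(\delta+l\epsilon M)\le2\delta n_l$.
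\end{enumerate}
The copies can use the same inputs as the process because all these distances are less than one.

After the last round, between $0$ and $mL+m$ of the $t$ steps remain. Require that their norms $\|B\|$ sum to at most $L'$. By~\eqref{eq-restart} and~\eqref{eq-moment}, we can choose $L'$, independently of $t$, so that this has conditional probability at least $1/2$.

When all the requirements are met, $\|S_t-tx\|\le2\delta t+O(1)$. Their joint probability is at least a positive constant times $\prod_l\Prob_{v^l}(G^l)$. Hence, for every $r>2\delta$,
\[
\liminf_{t\to\infty}\frac1t\log\Prob(\|S_t/t-x\|<r)\ge-\sum_{l=1}^m\tau_l\big(\rho_{C_l}^*(y_l)+\delta\|\lambda_l\|_*\big).
\]
Letting $\delta\downarrow0$ and then $r\downarrow0$ proves~\eqref{eq-glue}.

\step{3} We pass from regular points to all points. Fix a chain $\Gamma$. We may discard its classes with $\rho_C\equiv-\infty$. If none remain, then $\Lambda_\Gamma^*\equiv\infty$ and there is nothing to prove. Otherwise let $f(y)$ be the infimum of $\rho_C^*(y)$ over the classes $C$ that meet $\Gamma$ and for which $y$ is regular.

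Any finite family of these classes can be listed in increasing order. So~\eqref{eq-glue} says that $\overline I$ lies below the convex hull of $f$. Since $\overline I$ is lower semicontinuous and $f\ge0$, we get $\overline I\le f^{**}$.

For each class $C$, the convex function
\[
\lambda\mapsto\sup\{\langle\lambda,y\rangle-\rho_C^*(y):\ y\text{ regular for }C\}
\]
is at most $\rho_C$, so it is finite and continuous. It equals $\rho_C$ wherever $\rho_C$ is differentiable. Such points are dense~\cite[Theorem 25.5]{Rockafellar}, so the two functions coincide. Taking the supremum over $C$ gives $f^*=\Lambda_\Gamma$. Therefore $\overline I\le\Lambda_\Gamma^*$, and Theorem~\ref{thm-main} is proved.

\section{Explicit rate functions}
\label{sec-Explicit}

In this section $|E|=1$ and $q=e_i$. The observations are independent across nodes and over time, and independent of the weights. Points of $K$ are now probability vectors $p$, and we write $p(j)$ for their entries. Let $\mathcal S$ be the smallest closed set of matrices that is closed under products and contains $\Id$ and the support of $W_1$. Define
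\[
\widetilde\Lambda_p(\lambda)=\sum_{j=1}^N\Lambda_j(p(j)\lambda),
\qquad
c(p)=-\lim_{n\to\infty}\frac1n\log\Prob(pW_1=\dots=pW_n=p).
\]
Thus $c(p)$ is the cost per step of keeping the weights frozen at $p$. For i.i.d.\ matrices, $c(p)=-\log\Prob(pW_1=p)$.

\begin{theorem}
\label{thm-explicit}
Suppose, in addition, that one of the following holds almost surely:
\begin{enumerate}
\item[(i)] $W_t$ has a positive diagonal and $\pi W_t=\pi$, for a fixed probability vector $\pi$ with positive entries;
\item[(ii)] $W_t$ is lower triangular, so that the network is acyclic.
\end{enumerate}
Then $p\preceq p'$ if and only if $p'\in p\mathcal S$, and
\begin{equation}
\label{eq-explicit}
I_i(x)=\min_\Gamma\Big(\sup_{p\in\Gamma}\{\widetilde\Lambda_p-c(p)\}\Big)^*(x)
=\min\sum_{l=1}^{d+1}\tau_l\big(\widetilde\Lambda_{p^l}^*(x_l)+c(p^l)\big).
\end{equation}
The first minimum is over chains in $e_i\mathcal S$. The second is over probability vectors $\tau$, vectors $p^1\in e_i\mathcal S$ and $p^{l+1}\in p^l\mathcal S$, and $x_l$ with $\sum_l\tau_lx_l=x$. In case (i), $pW_t=p$ holds if and only if $p(j)/\pi(j)=p(k)/\pi(k)$ for every active link $(j,k)$.
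\end{theorem}

Case (i) contains the whole setting of~\cite{Bajovic22}. For instance, let the matrices be symmetric and let the links fail independently of each other and over time. Then $c(p)$ is the sum of $|\log\Prob(\text{link }\{j,k\}\text{ fails})|$ over the links with $p(j)\ne p(k)$. If instead each link is a two-state Markov chain with positive transition probabilities, the probability of failing is replaced by that of staying offline.

\begin{proof}
By~\eqref{eq-restart}, the law of $(A_1,\dots,A_k)$ is equivalent to the product of its marginals. Its support is therefore the product of the supports, and this identifies $\preceq$.

We next find a continuous function $H$ such that, for every matrix $W$ as in (i) or (ii), $H(pW)\le H(p)$, with equality only if $pW=p$. In case (ii), take $H(p)=\sum_jj\,p(j)$. Equality forces $W_{jj}=1$ whenever $p(j)>0$. In case (i), put $r_j=p(j)/\pi(j)$ and $H(p)=\sum_j\pi(j)r_j^2$. By Jensen's inequality,
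\[
H(pW)=\sum_k\pi(k)\Big(\sum_j\frac{\pi(j)W_{jk}}{\pi(k)}\,r_j\Big)^2
\le\sum_{j,k}\pi(j)W_{jk}\,r_j^2=H(p).
\]
Equality holds if and only if, for each $k$, $r_j$ is constant on $\{j:W_{jk}>0\}$. This set contains $k$. So equality holds if and only if $r_j=r_k$ on all active links, and this implies $pW=p$. Conversely $pW=p$ implies equality, which proves the last claim of the theorem.

By continuity, $H$ is nonincreasing along $\preceq$, so it is constant on classes. Almost surely, a trajectory that stays in its class therefore does not move. Writing $s_n(p)=\Prob(pA_1=\dots=pA_n=p)$, we obtain
\[
\mathcal M_n(C,\lambda)=\sup_{p\in C}\,s_n(p)\,e^{n\widetilde\Lambda_p(\lambda)} .
\]
By~\eqref{eq-restart}, $\kappa s_n(p)$ is submultiplicative and $s_n(p)/\kappa$ is supermultiplicative. Hence $c(p)$ exists in $[0,\infty]$ and $\kappa^{-1}e^{-nc(p)}\le s_n(p)\le\kappa e^{-nc(p)}$. It follows that $\rho_C=\sup_{p\in C}\{\widetilde\Lambda_p-c(p)\}$. The union of the classes that meet a chain is again a chain, so~\eqref{eq-main} gives the first equality in~\eqref{eq-explicit}.

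Each $s_n$ is upper semicontinuous, by Fatou's lemma, and hence so is $-c=\inf_nn^{-1}\log(\kappa s_n)$. Lemma~\ref{lem-finite} with $g_p=\widetilde\Lambda_p-c(p)$ gives the second equality.
\end{proof}

\begin{corollary}
\label{cor-fusion}
Let the matrices be doubly stochastic with positive diagonals, and let the graph of $\Ex W_1$ be connected. Let the agents be identical, with $\Lambda_j=\Lambda$, $I=\Lambda^*$ and a nonsingular covariance matrix. For $x=\nabla\Lambda(\lambda/N)$, we have $I_i(x)=NI(x)$ if and only if
\begin{equation}
\label{eq-fusion}
\widetilde\Lambda_p(\lambda)-N\Lambda(\lambda/N)\le c(p)\qquad\text{for all }p\in e_i\mathcal S .
\end{equation}
For standard Gaussian observations with $d=1$, the condition reads $N^2x^2(\|p\|_2^2-1/N)\le2c(p)$.
\end{corollary}

\begin{proof}
Let $\bar p$ be the uniform vector. A minimizer of $H$ on $p\mathcal S$ is almost surely fixed by $W_1$, so it equals $\bar p$ by connectivity. Thus $p\preceq\bar p$ for all $p$. Since $c(\bar p)=0$, the chain $\{\bar p\}$ gives $I_i\le NI$.

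The function $\lambda'\mapsto\langle\lambda',x\rangle-N\Lambda(\lambda'/N)$ is strictly concave and attains its maximum $NI(x)$ at $\lambda$. If~\eqref{eq-fusion} holds, evaluating at $\lambda$ shows that every conjugate in~\eqref{eq-explicit} is at least $NI(x)$. Suppose that it fails for $p$, and consider the chain $\{p,\bar p\}$. Near $\lambda$, the function $\widetilde\Lambda_p-c(p)$ exceeds $N\Lambda(\cdot/N)$ by a positive constant. Away from $\lambda$, the concave function above stays below $NI(x)$ by a positive constant. So the conjugate for this chain is less than $NI(x)$.
\end{proof}

In both examples below, the matrices are i.i.d.\ and symmetric with positive diagonals, and the observations are scalar standard Gaussian.

\begin{example}[A nonconvex rate function]
\label{ex-nonconvex}
Place six agents in a $2\times3$ grid. With probability $1/4$ each column of two agents takes its average. Otherwise each row of three agents does. The product of the two matrices, in either order, is $J$. So $e_i\mathcal S$ consists of $e_i$, the uniform vector $p^1$ on the column of $i$, the uniform vector $p^2$ on its row, and $\bar p$. Their costs are $\infty$, $\log4$, $\log\frac43$ and $0$, and $p^1,p^2$ are not comparable. By~\eqref{eq-explicit}, $I_i$ is the minimum of the conjugates of
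\[
\max\{\lambda^2/4-\log4,\ \lambda^2/12\}\qquad\text{and}\qquad\max\{\lambda^2/6-\log\tfrac43,\ \lambda^2/12\}.
\]
For $x^2\ge\log8$ this gives
\[
I_i(x)=\min\{x^2+\log4,\ \tfrac32x^2+\log\tfrac43\},
\]
which has a concave corner at $x^2=\log9$. In particular, $I_i$ is not the conjugate of any limiting log-moment generating function.
\end{example}

\begin{example}[The weights matter]
\label{ex-weights}
Let $N=3$. With probability $4/5$, nodes 1 and 2 take their average. Otherwise nodes 1 and 3 each give weight $w\in[2/3,1)$ to the other and $1-w$ to themselves. The law of the graph does not depend on $w$. Nevertheless,
\begin{equation}
\label{eq-threshold}
I_1(x)=\tfrac32x^2\quad\Longleftrightarrow\quad x^2\le\frac{4\log(5/4)}{3(3w-1)^2}.
\end{equation}
To see this, apply Corollary~\ref{cor-fusion}. A nonuniform $p$ of finite cost has either $p(1)=p(2)$ and cost $\log\frac54$, or $p(1)=p(3)$ and cost $\log5$. In the first case $\|p\|_2^2-\frac13=\frac32(p(3)-\frac13)^2$. The largest entry never increases, so all reachable vectors other than $e_1$ have entries at most $w$. The vector $(\frac{1-w}2,\frac{1-w}2,w)$ is reached in two steps, and it yields the bound in~\eqref{eq-threshold}. In the second case $\|p\|_2^2-\frac13\le\frac23$, so the condition holds for $x^2\le\frac13\log5$, which includes the range in~\eqref{eq-threshold}.

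Here the lower bound of~\cite{Bajovic22} equals $\frac32x^2$ for $x^2\le\frac13\log\frac54$, and the best of its upper bounds equals $\frac32x^2$ for $x^2\le\frac43\log\frac54$. For $2/3<w<1$ the true threshold lies strictly between the two.
\end{example}

\section{Limits of the main theorem}
\label{sec-Limits}

\subsection{Time correlations}

The bounds of~\cite{BMXS} allow any weight process, but the LDP does not. It can fail as soon as one time step is left out between the past and the future in~\eqref{eq-decoupling}, even with $\kappa$ arbitrarily close to one. This contrasts with ordinary averages of bounded $\psi$-mixing sequences, which do satisfy the LDP~\cite{Bryc}. The use of an irregular recurrent structure to destroy an LDP goes back to examples such as those in~\cite{BrycSmolenski,BrycDembo}.

\begin{proposition}
\label{prop-mixing}
Let $0<\theta\le e^{-4}$. There is a stationary sequence of symmetric $3\times3$ stochastic matrices with positive diagonals such that
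\begin{equation}
\label{eq-psi}
|\Prob(F\cap G)-\Prob(F)\Prob(G)|\le3\theta^g\,\Prob(F)\Prob(G)
\end{equation}
for all $g\ge1$, $F\in\sigma(W_t:t\le0)$ and $G\in\sigma(W_t:t>g)$, and such that $X_{1,t}$ satisfies no LDP when the observations are i.i.d.\ standard Gaussian and independent of the weights.
\end{proposition}

\begin{proof}
Let $\phi(m)$ be the largest factorial not exceeding $m$, with $\phi(0)=0$. Let $M$ be the matrix that averages nodes 1 and 2. We define the backward sequence $(A_k)_{k\in\mathbb Z}$, which suffices because~\eqref{eq-psi} is symmetric in time. Independently for each $k$, put $A_k=\Id$ with probability $\theta$. Each remaining $A_k$, if it directly follows a run of exactly $\ell$ identities, independently equals $M$ with probability $\frac12e^{-\phi(\ell)}$ and equals $J$ otherwise.

Let $Q_\ell$ be the law of the future given that the current run has length $\ell$. Only the first matrix different from $\Id$ is affected by $\ell$. Its probability of being $M$ is nonincreasing in $\ell$, and its probability of being $J$ lies in $[\frac12,1]$. Hence $Q_\ell\le2Q_0$. Given the past up to step $0$, with current run $\ell$, the law of $(A_k)_{k>g}$ is
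\[
\sum_{j<g}(1-\theta)\theta^jQ_j+\theta^gQ_{g+\ell}.
\]
Only the last term depends on the past, and it is at most $2\theta^gQ_0$. The unconditional law is at least $(1-\theta)Q_0$. This proves~\eqref{eq-psi}.

Let $r_n$ be the $Q_0$-probability that the next $n$ matrices all differ from $J$. Then $r_{n+n'}\le2r_nr_{n'}$ and $r_n\ge((1-\theta)/2)^n$. So $\gamma=-\lim n^{-1}\log r_n$ exists, and $0\le\gamma<1$. Put $b=|\log\theta|$, so that $b>4\gamma$.

Among $p_1,\dots,p_t$, the first $m$ equal $e_1$, the next $n$ equal $(\frac12,\frac12,0)$, and the rest are uniform. A given pair $(m,n)$ has probability at most $\theta^m$ if $n=0$, and at most $\theta^me^{-\phi(m)}r_{n-1}$ if $n\ge1$. If $n=t-m\ge1$, the latter bound is attained up to a factor $\frac12(1-\theta)^2$. Put $\alpha=m/t$ and $\beta=n/t$. Given the weights, $X_{1,t}$ is centered Gaussian with variance $v/t$, where $v=\frac13+\frac23\alpha+\frac16\beta$. So the conditional probability that $|X_{1,t}-x|<r$ is $\exp(-t[x^2/(2v)+O(r)]+o(t))$, uniformly in $(m,n)$.

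Put $s=2(b-\gamma)$ and choose $x$ with $x^2=9s/8$. On the triangle $\alpha,\beta\ge0$, $\alpha+\beta\le1$, consider
\[
\Psi(\alpha,\beta)=\frac{x^2}{2v}+b\alpha+\gamma\beta=\Big(\frac{x^2}{2v}+sv\Big)+(b\alpha+\gamma\beta-sv).
\]
The first bracket is minimal exactly when $v=3/4$. The second is affine. It equals $2\gamma-b$ at $(1,0)$ and at $(0,1)$, and it is larger at $(0,0)$ because $b>4\gamma$. So $\Psi$ has the unique minimizer $(\frac12,\frac12)$. Call its minimum $\Psi^\star$.

Along $t=j!-1$ we have $\phi(t)=o(t)$, and the pair $m=\lfloor t/2\rfloor$, $n=t-m$ gives $\underline I(x)\le\Psi^\star$. Along $t=4\cdot j!$, pairs with $\alpha\ge\frac14$ and $\beta>0$ pay the extra cost $\phi(m)/t\ge\frac14$. On all other pairs, $\Psi$ exceeds $\Psi^\star$ by a fixed positive amount. There are only polynomially many pairs, so $\overline I(x)>\Psi^\star$. Thus $\underline I(x)\ne\overline I(x)$, and the LDP fails.
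\end{proof}

\subsection{Exponential moments}

\begin{proposition}
\label{prop-moments}
For every $r_0<\infty$ there are a constant weight matrix and i.i.d.\ scalar observations with $\Ex\, e^{r_0|Z_{j,t}|}<\infty$ for which $X_{1,t}$ satisfies no LDP.
\end{proposition}

\begin{proof}
By scaling, it suffices to treat $r_0<1$. Let each observation equal $j!$ with probability $e^{-j!}$ for $j\ge1$, and $0$ otherwise. Then $\Lambda$ is finite on $(-\infty,1)$. Let $m$ be the mean. Take the matrix with rows $(0,1,0)$, $(0,\frac12,\frac12)$ and $(0,\frac12,\frac12)$. Then
\[
tX_{1,t}=Z_{2,t}+\frac12\sum_{s<t}(Z_{2,s}+Z_{3,s}).
\]
Fix $x>m$ so large that $\frac32x-2\Lambda(\frac34)>x$. Along $t=\lfloor j!/(x-m)\rfloor$, the event $Z_{2,t}=j!$ and the law of large numbers give $\underline I(x)\le x-m$. Along $t=\lfloor j!\sqrt j\rfloor$, the event $|X_{1,t}-x|<r$ forces $Z_{2,t}\le j!=o(t)$ for large $j$. The Chernoff bound with parameter $\frac32$, applied to the remaining sum, gives $\overline I(x)\ge\frac32x-2\Lambda(\frac34)>x$.
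\end{proof}

\subsection{Computability}

The general formula involves reachability, and this cannot be replaced by anything computable. We use the following theorem of Condon and Lipton~\cite{CondonLipton}; see also~\cite{MHC,Rote}. Suppose that we are given rational stochastic matrices $M_1,\dots,M_k$ on a finite set $Q$, a start state $1\in Q$, and a set $F\subseteq Q$. The \emph{value} of a product $\Pi$ of these matrices is $\sum_{j\in F}\Pi_{1j}$. Then no algorithm distinguishes the instances in which some product has value above $0.9$ from those in which all products, including the empty one, have value below $0.1$. Reductions from such automata are a known route to undecidability for matrix products~\cite{BlondelTsitsiklis}.

\begin{proposition}
\label{prop-uncomputable}
Let the observations be i.i.d.\ standard Gaussian and independent of the weights. Let the weights be i.i.d.\ and take finitely many rational values with rational probabilities. No algorithm computes $I_1(2)$ to within $0.4$ from the law of the weights. This remains true for networks whose matrix products almost surely become of rank one in finite time.
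\end{proposition}

\begin{proof}
Add three nodes $y_0,y_1,y_2$ to $Q$, and put $z=\frac12(e_{y_1}+e_{y_2})$. The weight matrix is chosen as follows.
\begin{itemize}
\item With probability $1/64$, it is a uniformly chosen $M_j$, extended by the identity on the new nodes.
\item With probability $1/2$, all its rows equal $z$.
\item With probability $31/64$, its rows indexed by $F\cup\{y_0\}$ equal $e_{y_0}$, and its other rows equal $z$.
\end{itemize}
Start from $e_1$, and let $m$ be the length of the initial run of matrices of the first kind. After this run, $p_k=we_{y_0}+(1-w)z$, where $w$ is zero or the value of a product.

If all values are below $0.1$, then $\|p_k\|_2^2=w^2+\frac12(1-w)^2\le\frac12$ for $k>m$. Hence
\[
\Ex\, e^{4tX_{1,t}}=\Ex\exp\Big(8\sum_{k\le t}\|p_k\|_2^2\Big)\le e^{4t}\,\Ex\, e^{4m}.
\]
The last expectation is finite because $e^4<64$. The Chernoff bound gives $I_1(2)\ge4$.

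If some value $w$ exceeds $0.9$, then $p=we_{y_0}+(1-w)z$ is reachable, and it is fixed by $W_1$ with probability $1/2$. Thus $\rho_{[p]}(\lambda)\ge0.81\lambda^2/2-\log2$. Theorem~\ref{thm-main} gives $I_1(2)\le2/0.81+\log2<3.2$. An approximation to within $0.4$ would distinguish the two cases.
\end{proof}

\section{Conclusion}
\label{sec-Concl}

We proved the large deviations principle for consensus+innovations inference at every node of an arbitrary i.i.d.\ or Markov-modulated directed network, and we identified the rate function. It is determined by the classes of weight vectors that the node can reach and by the order among them. For networks with a common Perron vector and for acyclic networks, the cost of a class reduces to the cost of freezing one weight vector. For doubly stochastic networks this decides when a node matches the fusion center. The principle does not extend to all $\psi$-mixing weights or to observations with only some exponential moments, and the rate function is not computable in general.

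\appendices

\section{Proof of Lemma~\ref{lem-order}}
\label{app-order}

\emph{Part 1.} Reflexivity follows by taking $k=0$. Fix $\epsilon\in(0,1)$. Suppose that $(u,v)$ is a limit of pairs $u'\preceq v'$, and take such a pair with $\dist(u',u)<\epsilon$ and $\dist(v',v)<\epsilon$. For some $k$, the process started at $u'$ is within $\epsilon$ of $v'$ at step $k$ with positive probability. By~\eqref{eq-coupling}, the process started at $u$ is then within $3\epsilon$ of $v$. So the graph is closed.

Now let $u\preceq v\preceq w$. Choose $k$ and $l$ with $\Prob_u(\dist(u_k,v)<\epsilon)>0$ and $\Prob_v(\dist(u_l,w)<\epsilon)>0$. On the first event, run a copy from $v$ on the inputs after step $k$. By~\eqref{eq-restart} and~\eqref{eq-coupling}, $\Prob_u(\dist(u_{k+l},w)<2\epsilon)>0$. So $u\preceq w$.

\emph{Part 2.} Every point $v'$ in the support of the law of $u_n$ under $\Prob_v$ satisfies $v\preceq v'$. Hence $\Prob_v(u_0\not\preceq u_n)=0$ for all $v$ and $n$. The upper bound in~\eqref{eq-restart} then gives $\Prob_u(u_k\not\preceq u_{k+n})=0$.

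\emph{Part 3.} For each pair $u\preceq v$, there are $k$ and $L_0$ such that
$\Prob_u(\dist(u_k,v)<\epsilon/2,\ T_k\le L_0)>0$.
By~\eqref{eq-coupling}, the same $k$, the same $L_0$ and the same lower bound on the probability work, with $\epsilon$ in place of $\epsilon/2$, for all pairs whose entries are within $\epsilon/4$ of $u$ and $v$. The graph of $\preceq$ is compact, so finitely many of these neighborhoods cover it. Take $L$ larger than all their $k$ and $L_0$, and let $c_0$ be the least of their probabilities.

\section{Proof of Lemma~\ref{lem-rho}}
\label{app-rho}

\emph{Part 1.} By~\eqref{eq-restart}, the sequence $\kappa\mathcal M_n(U,\lambda)$ is submultiplicative in $n$. By Fekete's lemma the limit exists, and
\begin{equation}
\label{eq-fekete}
\rho_U(\lambda)=\inf_{n\ge1}\frac1n\log\big(\kappa\mathcal M_n(U,\lambda)\big).
\end{equation}
The two upper bounds follow from $\mathcal M_n(U,0)\le1$ and~\eqref{eq-moment}. Convexity follows from H\"older's inequality. In particular $2\rho_U(\lambda)\le\rho_U(\lambda_0)+\rho_U(2\lambda-\lambda_0)$, so if $\rho_U$ equals $-\infty$ at one point $\lambda_0$, it does so everywhere.

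\emph{Part 2.} Fix $n$ and $\lambda$. Choose $u^j\in U^j$ attaining the supremum in $\mathcal M_n(U^j,\lambda)$ to within $1/j$. Along a subsequence, $u^j$ converges to some $u\in U$ and has the same label as $u$. Drive all these processes by the same inputs. By~\eqref{eq-coupling}, their states and sums converge to those of the process started at $u$. If $u_k^j\in U^j$ for infinitely many $j$, then $u_k\in U$. The integrands are dominated by $e^{\|\lambda\|_*T_n}$, so the reverse Fatou lemma gives $\lim_j\mathcal M_n(U^j,\lambda)\le\mathcal M_n(U,\lambda)$. The opposite inequality holds by monotonicity. The claim follows by exchanging the infima over $j$ and $n$ in~\eqref{eq-fekete}.

\section{Proof of Lemma~\ref{lem-finite}}
\label{app-finite}

Let $G(x)$ be the infimum on the right-hand side. The map $(u,x)\mapsto g_u^*(x)$ is lower semicontinuous, being a supremum of such maps. It is nonnegative, and
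\begin{equation}
\label{eq-superlinear}
g_u^*(x)\ge r\|x\|-\log\mu(r)\qquad\text{for all }r>0 .
\end{equation}
Take $x^n\to x$, together with admissible decompositions of $x^n$ of bounded cost. Along a subsequence, the weights $\tau_l^n$ and the points $u^{l,n}$ converge. If $\tau_l^n$ has a positive limit, then~\eqref{eq-superlinear} shows that $x_l^n$ is bounded, and we may assume that it converges. If $\tau_l^n\to0$, then~\eqref{eq-superlinear} with large $r$ shows that $\tau_l^nx_l^n\to0$. Since $\preceq$ is closed, we obtain in the limit an admissible decomposition of $x$, whose cost is at most the lower limit of the costs. Thus $G$ is lower semicontinuous and its infimum is attained.

Given an admissible decomposition of $x$, let $\Gamma=\{u^1,\dots,u^{D+1}\}$. For every $\lambda$,
\[
\langle\lambda,x\rangle-\sup_{u\in\Gamma}g_u(\lambda)
\le\sum_l\tau_l\big(\langle\lambda,x_l\rangle-g_{u^l}(\lambda)\big)
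\le\sum_l\tau_l\,g_{u^l}^*(x_l).
\]
So some chain gives a value at most $G(x)$.

Conversely, fix a chain $\Gamma$ and discard the points with $g_u\equiv-\infty$. If none remain, its conjugate is $+\infty$. Otherwise $(\sup_\Gamma g_u)^*$ is the closure of the convex hull of the functions $g_u^*$, $u\in\Gamma$~\cite[Theorem 16.5]{Rockafellar}. By Carath\'eodory's theorem, this hull can be computed using convex combinations of $D+1$ terms~\cite[Corollary 17.1.3]{Rockafellar}. The terms can be listed in increasing order, so the hull is at least $G$. Since $G$ is lower semicontinuous, the closure is at least $G$ as well.

\begin{thebibliography}{99}

\bibitem{BMXS} D. Bajovi\'c, J. M. F. Moura, J. Xavier, and B. Sinopoli, ``Distributed inference over directed networks: Performance limits and optimal design,'' \emph{IEEE Trans. Signal Process.}, vol. 64, 2016. arXiv:1504.07526.

\bibitem{GaussianDD} D. Bajovi\'c, D. Jakoveti\'c, J. Xavier, B. Sinopoli, and J. M. F. Moura, ``Distributed detection via Gaussian running consensus: Large deviations asymptotic analysis,'' \emph{IEEE Trans. Signal Process.}, vol. 59, 2011.

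\bibitem{NonGaussianDD} D. Bajovi\'c, D. Jakoveti\'c, J. M. F. Moura, J. Xavier, and B. Sinopoli, ``Large deviations performance of consensus+innovations distributed detection with non-Gaussian observations,'' \emph{IEEE Trans. Signal Process.}, vol. 60, 2012.

\bibitem{Lalitha} A. Lalitha, T. Javidi, and A. D. Sarwate, ``Social learning and distributed hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.

\bibitem{Bajovic22} D. Bajovi\'c, ``Inaccuracy rates for distributed inference over random networks with applications to social learning,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024. arXiv:2208.05236.

\bibitem{Dinwoodie} I. H. Dinwoodie, ``Identifying a large deviation rate function,'' \emph{Ann. Probab.}, vol. 21, 1993.

\bibitem{JiangWu} Y. Jiang and L. Wu, ``Large deviations for empirical measures of not necessarily irreducible countable Markov chains with arbitrary initial measures,'' \emph{Acta Math. Sin. (Engl. Ser.)}, vol. 21, 2005.

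\bibitem{Daures25} L. Daures, ``Large deviations for possibly reducible Markov chains on discrete state spaces,'' arXiv:2507.11166, 2025.

\bibitem{Daures26} L. Daures, ``Large deviations for non-irreducible Markov chains on Euclidean spaces,'' arXiv:2604.21663, 2026.

\bibitem{CJPS} N. Cuneo, V. Jak\v{s}i\'c, C.-A. Pillet, and A. Shirikyan, ``Large deviations and fluctuation theorem for selectively decoupled measures on shift spaces,'' \emph{Rev. Math. Phys.}, vol. 31, 2019.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\bibitem{Rockafellar} R. T. Rockafellar, \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Bryc} W. Bryc, ``On large deviations for uniformly strong mixing sequences,'' \emph{Stochastic Process. Appl.}, vol. 41, pp. 191--202, 1992.

\bibitem{BrycSmolenski} W. Bryc and W. Smole\'nski, ``On the convergence of averages of mixing sequences,'' \emph{J. Theoret. Probab.}, vol. 6, 1993.

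\bibitem{BrycDembo} W. Bryc and A. Dembo, ``Large deviations and strong mixing,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol. 32, pp. 549--569, 1996.

\bibitem{CondonLipton} A. Condon and R. J. Lipton, ``On the complexity of space bounded interactive proofs,'' in \emph{Proc. 30th IEEE Symp. Foundations of Computer Science}, 1989.

\bibitem{MHC} O. Madani, S. Hanks, and A. Condon, ``On the undecidability of probabilistic planning and related stochastic optimization problems,'' \emph{Artificial Intelligence}, vol. 147, 2003.

\bibitem{Rote} G. Rote, ``Probabilistic finite automaton emptiness is undecidable,'' arXiv:2405.03035, 2024.

\bibitem{BlondelTsitsiklis} V. D. Blondel and J. N. Tsitsiklis, ``The boundedness of all products of a pair of matrices is undecidable,'' \emph{Systems Control Lett.}, vol. 41, 2000.

\end{thebibliography}

\end{document}
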